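\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[An attractor for vortex solutions]
{A concentration-compact attractor for vortex solutions of nonlinear
Schr\"odinger equations in dimensions two, three and four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tao proved that in dimensions $n\geq5$ a bounded solution of an intercritical nonlinear
Schr\"odinger equation resolves in $H^1$ into a free wave and boundedly many localized states.
We prove this in dimensions $n=2,3,4$ for vortex solutions of any degree $m$ with $n+2|m|>4$,
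and we allow energy-critical growth.
As an application, every $H^1$ vortex solution of the cubic-quintic equation on $\R^3$
has such a resolution, with no assumption on its size.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with large solutions of the Cauchy problem
\begin{equation}\label{nls}
\begin{cases}
i\partial_tu+\Delta u=F(u),\\
u(0)=u_0\in H^1(\R^n).
\end{cases}
\end{equation}
Here $F(\zeta)=\mu(|\zeta|)\zeta$ with $\mu$ real, $F$ is $C^1$ as a map of $\R^2$, and
\begin{equation}\label{F}
|F'(\zeta)|\leq C(|\zeta|^{p_1}+|\zeta|^{p_2}),\qquad
\frac4n<p_1\leq p_2\leq\frac4{n-2},\quad p_2<\infty.
\end{equation}
No sign is imposed on $\mu$. The main examples are the focusing cubic equation and the
cubic-quintic equation on $\R^3$. By a solution we mean a weakly continuous $H^1$-valued
function which satisfies Duhamel's formula in $H^{-1}$:
\begin{equation}\label{duh}
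e^{-it_2\Delta}u(t_2)-e^{-it_1\Delta}u(t_1)=-iN_{[t_1,t_2]},\qquad
N_I:=\int_Ie^{-is\Delta}F(u(s))\,ds.
\end{equation}

The soliton resolution conjecture predicts that a generic global solution separates into
a free wave and finitely many solitons. A first step is to show that the part of the solution
which is not radiated stays localized in space; this is the content of the petite conjecture
of Soffer \cite{So}. Tao \cite{T2} proved it for $H^1$-bounded solutions when $n\geq5$ and
the nonlinearity is of subcritical power type. He showed that, after a free wave is subtracted,
the solution converges in $H^1$ to a set which is compact modulo translations and
superpositions. This theorem is the basis of further work in high dimensions (\cite{T3,J}),
and Soffer and Wu \cite{SW2} obtained stronger localization for radial solutions, again for $n\geq5$.

The known results are weaker when $n\leq4$. For the radial cubic equation on $\R^3$,
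Tao \cite{T1} constructed an attractor in the topology of $\dot H^1$.
Liu and Soffer \cite{LS} and Soffer and Wu \cite{SW1} decomposed solutions into a free wave and a
weakly localized part, which may spread over distances of order about $t^{1/2}$
(see also \cite{WL}). Hassell, Jia and Wu \cite{HJW} proved scattering in space-time cones in which
a solution on $\R^3$ is assumed to be small. As they note, Tao's attractor in $H^1$
is available only for $n\geq5$. What is missing in low dimensions is control of the mass:
a part of it might neither radiate nor remain localized. Tao excludes this by the double Duhamel
argument, which needs the decay rate $|t|^{-n/2}$ to be integrable twice.

We show that vorticity can take the place of high dimension.
Write $x=(y,z)\in\R^2\times\R^{n-2}$ and $y=(r\cos\theta,r\sin\theta)$, and call $\{y=0\}$ the
\emph{axis}. A function has \emph{degree} $m\in\mathbb{Z}$ if it has the form
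$$f(x)=e^{im\theta}f_0(r,z).$$
The equation preserves this form, and solutions with $m\neq0$ are called vortex solutions.
They include the vortex solitons (see \cite{L2,M,MT,AS}).
No symmetry in $z$ is assumed, so for $n\geq3$ a vortex solution may break into several
pieces which travel along the axis.

Put $\kappa=2(n+2)/(n-2)$ for $n\geq3$. We say that a solution is \emph{bounded by $E$} if
\begin{equation}\label{bdd}
\sup_t\|u(t)\|_{H^1}\leq E\qquad\text{and, when $n\geq3$,}\qquad
\sup_{|I|\leq1}\|u\|_{L^\kappa(I\times\R^n)}\leq E.
\end{equation}
If $p_2<4/(n-2)$, the second bound follows from the first, with a larger $E$, by the local
theory (\cite{C}). A solution $w$ defined on $\R$ is \emph{nonradiating} if
$e^{-it\Delta}w(t)\rightharpoonup0$ in $H^1$ both as $t\to+\infty$ and as $t\to-\infty$. Set
$$\A_E=\{w(0): w\text{ is a nonradiating solution of degree $m$, bounded by $E$}\}.$$
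This set contains $0$ and is invariant under the flow and under translations along the axis.
Our main theorem says that it is a concentration-compact attractor.

\begin{thm}\label{main}
Let $n\in\{2,3,4\}$ and $E>0$. Assume \eqref{F} and
\begin{equation}\label{cond}
n+2|m|>4.
\end{equation}
Then there is $\eps_0>0$ for which the following hold.
\begin{itemize}
\item[(i)] Let $u$ be a solution of \eqref{nls} on $[0,\infty)$, of degree $m$ and bounded by $E$.
Then $e^{-it\Delta}u(t)$ has a weak limit $u_+\in H^1$ as $t\to\infty$, and every sequence
$t_k\to\infty$ has a subsequence along which
\begin{equation}\label{res}
\Big\|u(t_k)-e^{it_k\Delta}u_+-\sum_{j=1}^Kf^j(\cdot-x_k^j)\Big\|_{H^1}\to0.
\end{equation}
Here $0\leq K\leq E^2/\eps_0^2$, $f^j\in\A_E\setminus\{0\}$, the points $x_k^j$ lie on the axis,
and $|x_k^j-x_k^l|\to\infty$ for $j\neq l$.
\item[(ii)] Every sequence in $\A_E$ has a subsequence of the form
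$\sum_{j=1}^Kf^j(\cdot-x_k^j)+o_{H^1}(1)$, with $K$, $f^j$ and $x_k^j$ as in \textup{(i)}.
\item[(iii)] Every $f\in\A_E\setminus\{0\}$ satisfies $\|f\|_{L^2}\geq\eps_0$.
\end{itemize}
In particular, if $n=2$, then $\A_E$ is compact in $H^1$ and
$\dist_{H^1}(u(t)-e^{it\Delta}u_+,\A_E)\to0$.
\end{thm}

\begin{rk}
Condition \eqref{cond} allows every $m\neq0$ when $n=3,4$, and every $|m|\geq2$ when $n=2$.
The hypothesis $p_1>4/n$ cannot be weakened to $p_1\geq4/n$.
Indeed, if $e^{it}Q$ is a vortex soliton of the focusing cubic equation on $\R^2$ (\cite{M}),
then the functions $\lambda Q(\lambda\,\cdot)$, $\lambda\to0$, violate (ii).
\end{rk}

From the theorem we obtain the petite conjecture for vortex solutions, in the form given in \cite{T2}.

\begin{coro}\label{petite}
Under the assumptions of Theorem \ref{main}, there are an integer $K_1$ and a function
$\omega(R)\to0$, both independent of $u$, with the following property.
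For every $u$ as in \textup{(i)} there are sets $Z(t)$ of at most $K_1$ points such that
$v(t)=u(t)-e^{it\Delta}u_+$ satisfies
\begin{equation}\label{loc}
\limsup_{t\to\infty}\int_{\dist(x,Z(t))>R}\big(|v(t)|^2+|\nabla v(t)|^2\big)\,dx\leq\omega(R)
\qquad\text{for all }R>0.
\end{equation}
The solution $u$ itself is localized in this sense if and only if $u_+=0$.
\end{coro}

Next we apply these results to the cubic-quintic equation
\begin{equation}\label{cq}
i\partial_tu+\Delta u=-|u|^2u+|u|^4u,\qquad x\in\R^3,
\end{equation}
whose conserved mass and energy are
$$M(u)=\int|u|^2dx,\qquad
\mathcal{H}(u)=\int\Big(\frac12|\nabla u|^2-\frac14|u|^4+\frac16|u|^6\Big)dx.$$
Killip, Oh, Pocovnicu and Vi\c{s}an \cite{KOPV} proved scattering for \eqref{cq} in a region of
the mass-energy plane which contains no solitons. The next theorem covers all vortex data
and needs no a priori bound.

\begin{thm}\label{app}
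Let $u_0\in H^1(\R^3)$ have degree $m\neq0$. Then the global solution of \eqref{cq} satisfies
\eqref{res} and \eqref{loc} for some $E$ depending only on $\|u_0\|_{H^1}$. Moreover,
\begin{equation}\label{dec}
M(u_0)=\|u_+\|_{L^2}^2+\sum_{j=1}^KM(f^j),\qquad
\mathcal{H}(u_0)=\frac12\|\nabla u_+\|_{L^2}^2+\sum_{j=1}^K\mathcal{H}(f^j).
\end{equation}
Either $u$ scatters in $H^1$, or $K\geq1$ in every decomposition \eqref{res}.
Both cases occur for each $m\neq0$.
\end{thm}

\begin{rk}
As in \cite{T2}, we do not show that the attractor consists of solitons.
We also say nothing about radial solutions, or solutions without symmetry, in dimensions $n\leq4$.
Our key estimate remains valid for localized linear potentials, and in that class it
fails whenever \eqref{cond} fails; see Section \ref{sec4}.
\end{rk}

The key estimate, Proposition \ref{key}, states that $N_I$ and $N_{I'}$ are almost orthogonal
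in $H^1$ when $I$ and $I'$ are far apart. The idea of deducing compactness from such a statement
is Tao's \cite{T2}. On functions of degree $m$ the free flow decays like $|t|^{-n/2-|m|}$,
at the cost of powers of $r$ (compare \cite{FGK}). The difficulty is that a general $H^1$ solution
has no moments with which to pay this cost. We show that $F(u)$ does have the required moment
after averaging over a time $T$, in the region $r\lesssim T^{1/2}$, and that the remaining region
is negligible. Both facts come from a Strichartz estimate away from the axis, which holds for
large solutions on long time intervals (Lemma \ref{ext}).
The decomposition into separated time intervals goes back to \cite{KT,Fo},
and Bessel kernels with a dyadic decomposition in the radius are used for inhomogeneous estimates
in \cite{CKS}. Treating incoming and outgoing waves by Duhamel's formula in opposite time
directions is a device of \cite{T1,KTV}.

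Section \ref{sec2} derives Corollary \ref{petite} and Theorem \ref{app} from Theorem \ref{main},
which is proved in Section \ref{sec3}. The role of \eqref{cond} is examined in Section \ref{sec4}.
Section \ref{sec5} contains the proof of a lemma which handles energy-critical growth.

\medskip

Constants implicit in $\lesssim$ may depend on $n$, $m$, $F$ and $E$.
We put $b=2+4/n$ and $2^*=2n/(n-2)$, with $2^*=\infty$ if $n=2$.
A pair $(q,\rho)$ is admissible in dimension $d$ if $2/q+d/\rho=d/2$, $q\geq2$ and
$(q,\rho,d)\neq(2,\infty,2)$. We freely use the homogeneous and inhomogeneous Strichartz
estimates for admissible pairs (\cite{KT}).

\section{Application}\label{sec2}

In this section Theorem \ref{main} is taken for granted.

\begin{proof}[Proof of Corollary \ref{petite}]
There are $R_0,\eps_1>0$ such that each $f\in\A_E\setminus\{0\}$ satisfies
$\|f\|_{L^2(B(x,R_0))}>2\eps_1$ at some point $x$ of the axis.
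Otherwise we could find nonzero $f_k\in\A_E$ with $\|f_k\|_{L^2(B(x,k))}\leq1/k$ for all such $x$.
For this sequence $K=0$ in (ii), which contradicts (iii).

For $f\in\A_E$, let $Z(f)$ be a maximal $2R_0$-separated subset of the set of points $x$ of the axis
with $\|f\|_{L^2(B(x,R_0))}>\eps_1$. It has at most $E^2/\eps_1^2$ elements. We claim that
\begin{equation}\label{unif}
\sup_{f\in\A_E}\int_{\dist(x,Z(f))>R}\big(|f|^2+|\nabla f|^2\big)dx\to0\qquad\text{as }R\to\infty.
\end{equation}
Take $f_k\in\A_E$ and $R_k\to\infty$, and decompose a subsequence of $f_k$ by (ii).
Since $f_k(\cdot+x_k^j)\rightharpoonup f^j\neq0$, the first paragraph and the maximality of
$Z(f_k)$ show that $\dist(x_k^j,Z(f_k))$ is bounded for large $k$. Hence the integral in
\eqref{unif}, with $f=f_k$ and $R=R_k$, tends to zero along the subsequence. This proves the claim.

By (i), $v(t)$ differs by $o_{H^1}(1)$, as $t\to\infty$, from a sum of at most $E^2/\eps_0^2$
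elements $f$ of $\A_E$. Let $Z(t)$ be the union of the corresponding sets $Z(f)$.
Then \eqref{loc} follows from \eqref{unif}.

If $u_+=0$, then $u=v$ is localized. Conversely, the mass of $e^{it\Delta}u_+$ in a ball of fixed
radius tends to zero, uniformly in the centre. So if $u$ is localized, then
$\|u_+\|_{L^2}^2=\lim_{t\to\infty}\langle u(t),e^{it\Delta}u_+\rangle=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{app}]
By \cite[Theorem 1.1]{TVZ} (see also \cite{Z}), equation \eqref{cq} has a unique global solution
for each $u_0\in H^1$, and $\|u\|_{L^{10}([0,1]\times\R^3)}\leq C(\|u_0\|_{H^1})$.
By uniqueness, $u(t)$ has degree $m$ for all $t$.
Since $\frac14s^2\leq\frac16s^3+\frac3{32}s$ for $s\geq0$, the conservation laws give
$$\|\nabla u(t)\|_{L^2}^2\leq2\mathcal{H}(u_0)+\tfrac3{16}M(u_0).$$
Applying the $L^{10}$ bound from each initial time, we obtain \eqref{bdd}.
Thus Theorem \ref{main} and Corollary \ref{petite} apply, with $p_1=2$ and $p_2=4$.

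The terms in \eqref{res} are asymptotically orthogonal in $L^2$ and in $\dot H^1$.
The free wave tends to zero in $L^4\cap L^6$, and the centres $x_k^j$ separate.
This gives \eqref{dec}. By the first identity, $K=0$ if and only if $M(u_0)=\|u_+\|_{L^2}^2$.
This condition does not depend on the sequence, and the dichotomy follows.

Small data scatter. On the other hand, let $\phi\in C_c^\infty\setminus\{0\}$ have degree $m$ and satisfy
$|\phi|\leq1$. Then $\mathcal{H}(\phi(\cdot/R))<0$ for large $R$, and for these data
\eqref{dec} forces $K\geq1$.
\end{proof}

\section{Resolution of vortex solutions}\label{sec3}

Here we prove Theorem \ref{main}. Condition \eqref{F} is preserved when $p_1$ is lowered and
$p_2$ is raised. We may therefore assume that
$$\frac4n<p_1<1+\frac4n,\qquad p_2=\frac4{n-2}\ \text{ if }n=3,4,\qquad p_2\geq4\ \text{ if }n=2.$$
In particular $1<p_1<p_2$. Put
$$W(u)=|u|^{p_1}+|u|^{p_2},\qquad \D f=(f,\partial_+f,\partial_-f,\nabla_zf),\qquad
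\partial_\pm=\frac{\partial_{y_1}\pm i\partial_{y_2}}{\sqrt2}.$$
Then $\langle f,g\rangle_{H^1}=\langle\D f,\D g\rangle$ and $|\D F(u)|\lesssim W(u)|\D u|$.
If $f$ has degree $m$, then so does $\nabla_zf$, while $\partial_\pm f$ has degree $m\pm1$.

Let $u$ be a solution of degree $m$ which is bounded by $E$. If $|I|\leq1$, then
\begin{equation}\label{unit}
\|W(u)\|_{L^2(I\times\R^n)}+\|W(u)\|_{L^{(n+2)/2}(I\times\R^n)}+\|\D u\|_{L^b(I\times\R^n)}\lesssim1.
\end{equation}
The first two bounds follow from \eqref{bdd} by interpolation, or by Sobolev embedding if $n=2$.
For the third, divide $I$ into boundedly many intervals on which the second norm is small, and
apply the Strichartz estimates to $u$ and to its spatial difference quotients.
These belong to $L^b$ a priori, because $b<2^*$.
It follows that $\D F(u)\in L^{b'}(I\times\R^n)$. Hence $u$ is continuous in $H^1$, and
its mass is conserved since $\mu$ is real.

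The function $r^{1/2}|u(t)|$ is bounded in $H^1((1,\infty)\times\R^{n-2})$.
Sobolev embedding in dimension $n-1$ therefore gives
\begin{equation}\label{cyl}
\int_{r\geq R}|u(t)|^qdx\lesssim R^{1-q/2},\qquad R\geq1,
\end{equation}
for $2\leq q<\infty$ if $n=2,3$, and for $2\leq q\leq6$ if $n=4$.

The degree enters through the following decay estimates.

\begin{lem}\label{kernel}
Let $f,g$ have degree $m\neq0$, and let $0\leq\sigma\leq|m|$. Then
\begin{equation}\label{k1}
|\langle e^{it\Delta}f,g\rangle|\lesssim|t|^{-n/2-\sigma}\|r^\sigma f\|_{L^1}\|r^\sigma g\|_{L^1}.
\end{equation}
If $|t|\geq1$ and $f,g\in W^{1,1}$ are supported in $\{r\leq2|t|^{1/2}\}$, then also
\begin{equation}\label{k2}
|\langle e^{it\Delta}\D f,\D g\rangle|\lesssim|t|^{-n/2-\sigma}\|r^\sigma\D f\|_{L^1}\|r^\sigma\D g\|_{L^1}.
\end{equation}
\end{lem}

\begin{proof}
The kernel $G_t(x-x')=(4\pi it)^{-n/2}e^{i|x-x'|^2/4t}$ depends on the angles only through
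the factor $e^{-i\tau\cos(\theta-\theta')}$, where $\tau=rr'/(2t)$. For $\ell\in\mathbb{Z}$,
\begin{equation}\label{bessel}
\frac1{2\pi}\Big|\int_0^{2\pi}e^{-i\tau\cos\vartheta}e^{i\ell\vartheta}d\vartheta\Big|
=|J_{|\ell|}(\tau)|\leq\min(1,|\tau|^{|\ell|}).
\end{equation}
Integrating first in the angles, we get \eqref{k1}.

In \eqref{k2}, the components $f$ and $\nabla_zf$ are covered by \eqref{k1}.
After an integration by parts, the other two components contribute
$-\iint\Delta_yG_t(x-x')f(x')\overline{g(x)}\,dx'dx$, and
$$\Delta_yG_t(x-x')=\frac1t\Big(i-\frac{r^2+r'^2}{4t}+\tau\cos(\theta-\theta')\Big)G_t(x-x').$$
On the supports, $r^2+r'^2\leq8|t|$ and $|\tau|\leq2$. By \eqref{bessel} with $\ell=m$ and
$\ell=m\pm1$, the angular integral is $O(|t|^{-n/2-1}|\tau|^{|m|})$. This proves \eqref{k2}.
\end{proof}

Fix $0<\epsilon<\min(1,(p_1-1)/2)$. By Sobolev embedding and \eqref{cyl},
\begin{equation}\label{L1}
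\|(1+r)^\epsilon F(u(t))\|_{L^1}\lesssim1.
\end{equation}
Let $\phi\in C_c^\infty$ have degree $m$ and let $x_0$ lie on the axis.
If $\dist(t,I)\geq1$, then \eqref{k1} gives
\begin{equation}\label{test}
|\langle N_I,e^{-it\Delta}\phi(\cdot-x_0)\rangle|\leq C_\phi\int_I|s-t|^{-n/2-\epsilon}ds
\leq C_\phi'\dist(t,I)^{-\epsilon}.
\end{equation}
Also $\|N_I\|_{H^1}\leq2E$ by \eqref{duh}. Hence $N_I$ is defined for unbounded intervals as a weak
limit in $H^1$. In particular $u_+$ exists, and $v(t)=u(t)-e^{it\Delta}u_+$ satisfies
\begin{equation}\label{two}
e^{-it\Delta}v(t)=iN_{[t,\infty)}=v(0)-iN_{[0,t]}.
\end{equation}
For a nonradiating solution $w$ we have in the same way
\begin{equation}\label{twow}
e^{-it\Delta}w(t)=iN_{[t,\infty)}=-iN_{(-\infty,t]}.
\end{equation}

Theorem \ref{main} will be deduced from the next estimate.

\begin{prop}\label{key}
Assume \eqref{cond}. There is $\delta>0$ such that, for every solution of degree $m$
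which is bounded by $E$, and all intervals $I,I'$ in its domain with $\dist(I,I')\geq T\geq1$,
\begin{equation}\label{orth}
|\langle N_I,N_{I'}\rangle_{H^1}|\lesssim T^{-\delta}.
\end{equation}
\end{prop}

\subsection{Proof of Theorem \ref{main}}

Call a bounded sequence $f_k$ in $H^1$ \emph{vanishing} if $f_k(\cdot+x_k)\rightharpoonup0$ for all
sequences $x_k\in\R^n$. Such a sequence tends to zero in $L^q$ for $2<q<2^*$ (\cite{L1}), and it
remains vanishing when $e^{it\Delta}$ is applied with $t$ fixed. If $f\in H^1$ and $t_k\to\infty$,
then $e^{it_k\Delta}f$ is vanishing. For functions of degree $m$, \eqref{cyl} shows that it is
enough to test sequences $x_k$ on the axis.

We treat two situations together.
\begin{itemize}
\item[(A)] $u_k(t)=u(t_k+t)$ and $v_k(t)=v(t_k+t)$, where $u$ and $t_k$ are as in (i).
\item[(B)] $u_k=v_k$ is a sequence of nonradiating solutions of degree $m$, bounded by $E$.
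\end{itemize}
In both cases $u_k(t)-v_k(t)$ is vanishing for each $t$, and
\begin{equation}\label{decor}
\limsup_{k\to\infty}|\langle e^{-iT\Delta}v_k(T),e^{iT\Delta}v_k(-T)\rangle_{H^1}|\lesssim T^{-\delta},
\qquad T\geq1.
\end{equation}
In case (B) this follows from \eqref{twow} and \eqref{orth}. In case (A), \eqref{two} shows that
the inner product equals $\langle iN_{[t_k+T,\infty)},v(0)-iN_{[0,t_k-T]}\rangle_{H^1}$.
We then use \eqref{orth} and the fact that $N_{[t_k+T,\infty)}\rightharpoonup0$.

Let $x_k$ lie on the axis. Since $\partial_tu_k$ is bounded in $H^{-1}$, there is a subsequence
along which $u_k(t,\cdot+x_k)$, and hence $v_k(t,\cdot+x_k)$, converges weakly in $H^1$ to some
$w(t)$ for every $t\in\R$. We call $w$ a \emph{profile}. As $p_2+1<2^*$, Rellich's theorem lets
us pass to the limit in \eqref{duh}. So $w$ is a solution of degree $m$, bounded by $E$.
Moreover, \eqref{test}, \eqref{two} and \eqref{twow} give
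$$|\langle e^{\mp iT\Delta}w(\pm T),\phi\rangle|
=\lim_k|\langle e^{\mp iT\Delta}v_k(\pm T),\phi(\cdot-x_k)\rangle|\leq C_\phi'T^{-\epsilon}.$$
The term $v(0)$ in \eqref{two} does not contribute, because $e^{it_k\Delta}v(0)$ is vanishing.
Thus every profile is nonradiating, and $w(0)\in\A_E$.

When $n\geq3$ we must also exclude concentration at small scales.
This is done by the following lemma, whose proof is postponed to Section \ref{sec5}.

\begin{lem}\label{noconc}
Let $n\in\{3,4\}$ and $T,\eps>0$. In both cases \textup{(A)} and \textup{(B)} there is $\Lambda$ such
that, for large $k$, we can write $u_k=A_k+B_k$ on $[-T,T]\times\R^n$ with
$\|A_k\|_{L^\infty}\leq\Lambda$ and $\|B_k\|_{L^\kappa}\leq\eps$.
\end{lem}

The next lemma is the step at which loss of mass is ruled out.

\begin{lem}\label{strong}
Let $w^1,\dots,w^K$, $K\geq0$, be the profiles along sequences $x_k^j$ with
$|x_k^j-x_k^l|\to\infty$ for $j\neq l$. Suppose that
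$$g_k(t):=v_k(t)-\sum_{j=1}^Kw^j(t,\cdot-x_k^j)$$
is vanishing for every $t$. Then $\|g_k(0)\|_{H^1}\to0$.
\end{lem}

\begin{proof}
Fix $T\geq1$. We first show that the remainder evolves linearly, that is,
\begin{equation}\label{lin}
\phi_k:=e^{\mp iT\Delta}g_k(\pm T)-g_k(0)\to0\qquad\text{in }H^1.
\end{equation}
Space-time norms below are taken over $[-T,T]\times\R^n$.
The sequence $\phi_k$ is vanishing. By \eqref{duh}, it is the sum of
$-i\int_0^{\pm T}e^{-is\Delta}F(u_k)ds$ and of translates of $K$ fixed $H^1$ functions.
Pairing this sum with $\phi_k$ and using \eqref{unit}, we get
$$\|\phi_k\|_{H^1}^2\leq C_T\|W(u_k)\Phi_k\|_{L^{b'}}+o(1),\qquad\Phi_k(t):=e^{it\Delta}\D\phi_k.$$
Here $\Phi_k$ is bounded in $L^b$, and $1/b'=1/b+2/(n+2)$.
With $e_k=u_k-\sum_jw^j(\cdot-x_k^j)$ we have
$$W(u_k)\leq C_K\Big(W(e_k)+\sum_jW(w^j)(\cdot-x_k^j)\Big).$$

Each $W(w^j)$ can be approximated in $L^{(n+2)/2}$ by bounded functions of compact support.
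Its contribution therefore tends to zero if $\Phi_k(\cdot+x_k^j)\to0$ in $L^2_{loc}(\R\times\R^n)$.
To check this, we use the local smoothing estimate (\cite{CS,Sj,V}):
for each ball $B$, $\|e^{it\Delta}f\|_{L^2([-T,T]\times B)}\leq C\lambda^{-1/2}\|f\|_{L^2}$
when $\widehat f$ is supported in $\{|\xi|\geq\lambda\}$.
The part of $\Phi_k(\cdot+x_k^j)$ with frequencies $|\xi|\leq\lambda$ is bounded and tends to zero
pointwise, since $\phi_k$ is vanishing. It remains to let $\lambda\to\infty$.

Next, $e_k(t)$ is vanishing for each $t$. By dominated convergence, $e_k\to0$ in $L^q_{t,x}$ for
$2<q<2^*$. If $n=2$, this gives $W(e_k)\to0$ in $L^{(n+2)/2}$.
If $n\geq3$, then $e_k$ has decompositions as in Lemma \ref{noconc}, because $w^j\in L^\kappa$.
At each point, either $|e_k|\leq2\Lambda$ or $|e_k|\leq2|B_k|$. Hence
$$\|e_k\|_{L^\kappa}^\kappa\leq(2\Lambda)^{\kappa-b}\|e_k\|_{L^b}^b+(2\eps)^\kappa.$$
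So $e_k\to0$ in $L^b\cap L^\kappa$, and again $W(e_k)\to0$ in $L^{(n+2)/2}$. This proves \eqref{lin}.

Since the centres separate and $g_k(0)$ is vanishing, \eqref{lin} yields
\begin{multline*}
\langle e^{-iT\Delta}v_k(T),e^{iT\Delta}v_k(-T)\rangle_{H^1}\\
=\sum_{j=1}^K\langle e^{-iT\Delta}w^j(T),e^{iT\Delta}w^j(-T)\rangle_{H^1}+\|g_k(0)\|_{H^1}^2+o(1).
\end{multline*}
Apply \eqref{decor} to the left side, and \eqref{twow} and \eqref{orth} to each $w^j$.
We obtain $\limsup_k\|g_k(0)\|_{H^1}^2\lesssim(K+1)T^{-\delta}$, and $T$ is arbitrary.
\end{proof}

We can now prove (iii). A solution with small $H^1$ data scatters, by the usual Strichartz
argument (\cite{C}), and a nonradiating solution which scatters has zero mass.
Thus the nonzero elements of $\A_E$ are bounded away from zero in $H^1$.
Suppose that some of them, $u_k(0)$, tend to zero in $L^2$. By conservation of mass, $u_k(t)$ is
vanishing for every $t$. Lemma \ref{strong}, in case (B) with $K=0$, then gives
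$\|u_k(0)\|_{H^1}\to0$, a contradiction.

To prove (i) and (ii), suppose that $K\geq0$ nonzero profiles with separating centres have been
found. By conservation of mass, (iii) and asymptotic orthogonality,
$$K\eps_0^2\leq\sum_{j=1}^K\|w^j(0)\|_{L^2}^2\leq E^2.$$
If $g_k(t)$ is not vanishing for some $t$, then along a subsequence $g_k(t,\cdot+x_k^{K+1})$ has a
nonzero weak limit for suitable points $x_k^{K+1}$ of the axis. These points separate from the
earlier centres, since $g_k(t,\cdot+x_k^j)\rightharpoonup0$ for $j\leq K$.
A further subsequence then gives one more nonzero profile.
The process stops after at most $E^2/\eps_0^2$ steps, and at that point Lemma \ref{strong} applies.
With $f^j=w^j(0)$, case (A) gives (i) and case (B) gives (ii).
When $n=2$ the axis is a point, so $K\leq1$, and the last assertion of the theorem follows.

\subsection{Proof of Proposition \ref{key}}

We use the following estimate, which is proved in Subsection \ref{sub33}.

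\begin{lem}\label{ext}
Let $u$ be a solution of degree $m$, bounded by $E$. If $R\geq4$ and $|I|\leq R^2$, then
\begin{equation}\label{exts}
\|\D u\|_{L^q(I;L^\rho(r\geq R))}\lesssim1\qquad\text{whenever}\quad
\frac2q+\frac n\rho=\frac n2,\quad2\leq q\leq\infty.
\end{equation}
\end{lem}

\noindent\textbf{Reduction to intervals of length at most $T$.}
By taking weak limits, we may assume that $I$ and $I'$ are bounded. After a time translation and
a possible exchange of the intervals, $I\subset[T/2,\infty)$ and $I'\subset(-\infty,-T/2]$.
For $L=2^{l-1}T$, $l\geq0$, the set
$$\{(s,s')\in I\times I': L\leq\max(s,-s')<2L\}$$
is a union of at most three products of intervals which have length at most $L$ and distance at
least $L$. Since $\sum_lL^{-\delta}\lesssim T^{-\delta}$, it suffices to prove \eqref{orth} when
$|I|,|I'|\leq T$. As $\|N_I\|_{H^1}\leq2E$, we may also assume $R:=T^{1/2}\geq4$.

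Let $\psi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
$$f(s)=\psi(r/R)F(u(s)),\qquad N_I^0=\int_Ie^{-is\Delta}f(s)ds,\qquad N_I^1=N_I-N_I^0.$$

\smallskip
\noindent\textbf{The region far from the axis.}
Take $a$ slightly larger than $n/2$, and define $(q,\rho)$ by $1-2/\rho=1/a$ and $2/q=n/(2a)$.
This pair is admissible in dimension $n$. By \eqref{cyl},
\begin{equation}\label{Wa}
\|W(u(t))\|_{L^a(r\geq R)}\lesssim R^{1/a-p_1/2}.
\end{equation}
The Strichartz estimates, H\"older's inequality and \eqref{exts} now give
$$\|N_I^1\|_{H^1}\lesssim\big\|W(u)\D u\big\|_{L^{q'}(I;L^{\rho'}(r\geq R))}
\lesssim|I|^{1-2/q}R^{1/a-p_1/2}\leq R^{2-(n-1)/a-p_1/2}.$$
At $a=n/2$ the last exponent equals $2/n-p_1/2<0$. So $a$ can be chosen such that
$\|N_I^1\|_{H^1}\lesssim T^{-\delta}$ for some $\delta>0$, and the same holds for $I'$.
Since $N_I$ and $N_{I'}$ are bounded in $H^1$, we conclude that
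\begin{equation}\label{red}
\langle N_I,N_{I'}\rangle_{H^1}=\langle N_I^0,N_{I'}^0\rangle_{H^1}+O(T^{-\delta}).
\end{equation}

\smallskip
\noindent\textbf{The region near the axis.}
By \eqref{cond} and our choice of $p_1$ and $p_2$, there is $\sigma$ with
\begin{equation}\label{sigma}
2-\frac n2<\sigma<\min\Big\{|m|,\ \frac{n(p_1-1)}2,\ \frac{p_2-1}2\Big\}.
\end{equation}
We claim that
\begin{equation}\label{moment}
\int_I\|r^\sigma\D f(s)\|_{L^1}ds\lesssim\int_I\int_{r\leq2R}r^\sigma W(u)|\D u|\,dxds\lesssim T.
\end{equation}
The region $r\leq4$ contributes $O(T)$, by \eqref{unit} and the Cauchy--Schwarz inequality.
Let $S$ be a dyadic number with $4\leq S\leq2R$. By \eqref{cyl},
$$\int_I\int_{r\geq S}|u|^{p_2}|\D u|\,dxds
\lesssim T\sup_s\big\||u(s)|^{p_2}\big\|_{L^2(r\geq S)}\lesssim TS^{-(p_2-1)/2}.$$
For the other power, divide $I$ into $O(T/S^2)$ intervals $I_*$ of length at most $S^2$.
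Apply \eqref{exts} with radius $S$ and $\rho=p_1+1$.
The corresponding $q$ satisfies $(p_1+1)/q=n(p_1-1)/4<1$, so H\"older's inequality in time gives
$$\int_{I_*}\int_{r\geq S}|u|^{p_1}|\D u|\,dxds\leq\int_{I_*}\|\D u\|_{L^{p_1+1}(r\geq S)}^{p_1+1}ds
\lesssim S^{2-n(p_1-1)/2}.$$
Thus the shell $S\leq r<2S$ contributes at most
$CTS^\sigma(S^{-n(p_1-1)/2}+S^{-(p_2-1)/2})$ to \eqref{moment}.
By \eqref{sigma} these bounds can be summed in $S$, which proves the claim.

Now $f(s)$ has degree $m$ and is supported in $\{r\leq2T^{1/2}\}$, while $|s-s'|\geq T$ on $I\times I'$.
Since $\D f\in L^1_{t,x}\cap L^{b'}_{t,x}$ on both intervals, we may expand the inner product
as a double integral. By \eqref{k2} and \eqref{moment},
$$|\langle N_I^0,N_{I'}^0\rangle_{H^1}|
\leq\int_I\int_{I'}|\langle e^{i(s'-s)\Delta}\D f(s),\D f(s')\rangle|\,ds'ds\lesssim T^{2-n/2-\sigma}.$$
The exponent is negative by \eqref{sigma}. Together with \eqref{red}, this proves \eqref{orth}.

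\subsection{Proof of Lemma \ref{ext}}\label{sub33}

We work in the $n-1$ variables $(r,z)$, with the measure $drdz$ and the Laplacian
$\Delta'=\partial_r^2+\Delta_z$. In this subsection
$$q=\frac{2n}{n-1},\qquad\rho=2^*.$$
This pair is admissible in dimension $n-1$.

\smallskip
\noindent\textbf{A linear estimate on a half-space.}
Let $|I|\leq16R^2$, and let $(\tilde q,\tilde\rho)$ be admissible in dimension $n-1$.
Suppose that $U\in C(I;L^2(r>R))$ solves $(i\partial_t+\Delta')U=H_1+H_2$ in $\{r>R\}$.
No boundary condition is imposed. We claim that
\begin{equation}\label{half}
\|U\|_{L^q(I;L^\rho(r\geq4R))}\lesssim\|U\|_{L^\infty L^2}+\|H_1\|_{L^1L^2}
+\|H_2\|_{L^{\tilde q'}L^{\tilde\rho'}},
\end{equation}
where the norms on the right are taken over $I\times\{r>R\}$.

By scaling we may take $R=1$, and we normalize the right side to be $1$. Let $I=[t_-,t_+]$.
Choose a smooth $\chi(r)$ which vanishes for $r\leq3/2$ and equals $1$ for $r\geq2$. On $\R^{n-1}$,
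$$(i\partial_t+\Delta')(\chi U)=\big(\chi H_1+\chi H_2-\chi''U\big)+\partial_rh,\qquad h=2\chi'U.$$
Let $V_0$ be the solution with the forcing term in parentheses and $V_0(t_-)=0$.
By the Strichartz estimates, $V_0$ is bounded in $L^\infty L^2\cap L^qL^\rho$.
Hence $V=\chi U-V_0$ is bounded in $L^\infty L^2$ and solves $(i\partial_t+\Delta')V=\partial_rh$.

Let $\xi$ be the frequency dual to $r$, and let $\Pi_\pm$ be the projection onto $\pm\xi>0$.
We solve for $\Pi_+V$ from the final time and for $\Pi_-V$ from the initial time:
\begin{equation}\label{inout}
\Pi_\pm V(t)=e^{i(t-t_\pm)\Delta'}\Pi_\pm V(t_\pm)
-i\int_{t_\pm}^te^{i(t-s)\Delta'}\Pi_\pm\partial_rh(s)\,ds.
\end{equation}
The first term is bounded in $L^qL^\rho$. In the second, $\tau=t-s$ satisfies $\pm\tau\leq0$.
For such $\tau$, and for $\varrho=r-r'>0$, the kernel of $e^{i\tau\partial_r^2}\Pi_\pm\partial_r$ has modulus
$$\frac1{2\pi}\Big|\int_0^\infty\xi e^{i(\varrho\xi+|\tau|\xi^2)}d\xi\Big|
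\leq\frac1{2\pi}\int_0^\infty\eta e^{-\varrho\eta/\sqrt2}d\eta=\frac1{\pi\varrho^2}.$$
To see this, insert a factor $e^{-\nu\xi}$, rotate the contour to $\xi=e^{i\pi/4}\eta$,
and let $\nu\downarrow0$. Since $h$ is supported in $1\leq r\leq2$, the integral in \eqref{inout}
is bounded for $r\geq4$ by
$$Cr^{-2}\int_I\int_1^2\big|e^{i(t-s)\Delta_z}h(s,r',\cdot)(z)\big|\,dr'ds.$$
If $n=3,4$, the pair $(\rho,\rho)$ is admissible in dimension $n-2$, and $q\leq\rho$.
By Minkowski's inequality and the Strichartz estimate in $z$, the $L^q(I;L^\rho(r\geq4))$ norm of
the last expression is $O(\|h\|_{L^1_sL^1_{r'}L^2_z})=O(1)$.
If $n=2$, there is no variable $z$ and the same bound is immediate. This proves \eqref{half}.

\smallskip
\noindent\textbf{Induction on the radius.}
Multiply each component of $\D u$ by $r^{1/2}e^{-i\ell\theta}$, where $\ell$ is its degree.
The resulting vector $U(t,r,z)$ is continuous and bounded in $L^2(drdz)$, and
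$$(i\partial_t+\Delta')U=H_1+H_2,\qquad|H_1|\lesssim r^{-2}|U|,\qquad|H_2|\lesssim W(u)|U|.$$
Set
$$X(R)=\sup_{|I|\leq R^2}\|U\|_{L^q(I;L^\rho(r\geq R))}.$$
In \eqref{half}, the terms involving $U$ and $H_1$ on the right are $O(1)$.

We first check that $X$ is finite. By \eqref{cyl}, $W(u)$ is bounded in $L^3(r>1)$, so $H_2$ is
bounded in $L^{6/5}(r>1)$. The exponent $\tilde\rho=6$ is admissible in dimensions $1$, $2$ and $3$.
Hence \eqref{half} shows that $X$ is bounded on compact subsets of $[4,\infty)$, uniformly in $u$.

Next take $(\tilde q,\tilde\rho)=(q,\rho)$. We have $1/\rho'-1/\rho=2/n$ and $1/q'-1/q=1/n$.
Estimate \eqref{Wa} also holds for $a=n/2$, and after the change of measure it gives
$$\|W(u(t))\|_{L^{n/2}(r>R;\,drdz)}\lesssim R^{-p_1/2}.$$
Therefore $\|H_2\|_{L^{q'}L^{\rho'}}\lesssim R^{2/n-p_1/2}X(R)$ when $|I|\leq16R^2$, and
$$X(4R)\leq C+CR^{2/n-p_1/2}X(R),\qquad R\geq4.$$
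Since $p_1>4/n$, the coefficient of $X(R)$ is at most $1/2$ for large $R$.
It follows that $\sup_{R\geq4}X(R)\lesssim1$.

Finally we return to the measure $dx$. For $|I|\leq R^2$,
$$\|\D u\|_{L^2(I;L^\rho(r\geq R;\,dx))}\lesssim|I|^{1/2-1/q}R^{1/\rho-1/2}X(R)
\leq R^{1/n}R^{-1/n}X(R)\lesssim1.$$
This is the case of \eqref{exts} with time exponent $2$.
The other cases follow from it and the $L^\infty_tL^2_x$ bound by H\"older's inequality.

\section{Sharpness of Proposition \ref{key}}\label{sec4}

Suppose that $F(u)$ is replaced by $Vu$, where $V$ is real, radial, supported in the unit ball and
bounded in $C^1$. Under \eqref{cond}, Proposition \ref{key} remains true uniformly in $V$:
in its proof $N_I^1=0$, and \eqref{moment} is immediate.
We show that this fails when $d:=n+2|m|\leq4$. The obstruction is the familiar one of weakly bound
states near zero energy.

Let $\varphi\geq0$ be a nonzero smooth radial function supported in the unit ball of $\R^d$.
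For $0<\lambda\leq1$, define radial functions on $\R^d$ by
$$q_\lambda=(\lambda^2-\Delta)^{-1}\varphi,\qquad V_\lambda=-\varphi/q_\lambda.$$
We have $q_\lambda\geq q_1>0$ and
$\|\nabla q_\lambda\|_{L^\infty}\lesssim\int|\widehat\varphi(\xi)||\xi|^{-1}d\xi<\infty$.
Thus $V_\lambda$ is bounded in $C^1$. On $\R^n$, put
$$Q_\lambda(x)=c_\lambda r^{|m|}e^{im\theta}q_\lambda(|x|),\qquad\|Q_\lambda\|_{L^2}=1.$$
Since $r^{|m|}e^{im\theta}$ is a harmonic polynomial, homogeneous of order $|m|$, multiplication by it
intertwines the radial Laplacian of $\R^d$ with the Laplacian of $\R^n$.
Hence $w=e^{i\lambda^2t}Q_\lambda$ is a nonradiating solution of
$i\partial_tw+\Delta w=V_\lambda(|x|)w$, and
$$\|\nabla Q_\lambda\|_{L^2(\R^n)}=\|\nabla q_\lambda\|_{L^2(\R^d)}\big/\|q_\lambda\|_{L^2(\R^d)}.$$
Because $d\leq4$ and $\widehat\varphi(0)\neq0$, we have $\|q_\lambda\|_{L^2}\to\infty$ as $\lambda\to0$.
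On the other hand, for each $\eta>0$ the part of $q_\lambda$ with frequencies $|\xi|\geq\eta$ stays
bounded in $H^1$. So $\|\nabla Q_\lambda\|_{L^2}\to0$. By \eqref{twow}, for every fixed $T$,
$$|\langle N_{[T,\infty)},N_{(-\infty,-T]}\rangle_{H^1}|
=|\langle Q_\lambda,e^{2iT\Delta}Q_\lambda\rangle_{H^1}|\to1\qquad\text{as }\lambda\to0.$$
No uniform estimate \eqref{orth} can therefore hold in this class.
The example does not decide whether Theorem \ref{main} holds for a given nonlinearity when
$n+2|m|\leq4$.

\section{Appendix}\label{sec5}

It remains to prove Lemma \ref{noconc}. Let $n\in\{3,4\}$, and write $\|\cdot\|_I$ for the norm of
$L^\kappa(I\times\R^n)$. By the Strichartz and Sobolev inequalities,
$e^{it\Delta}u_+\in L^\kappa(\R\times\R^n)$. Hence $\|u_k-v_k\|_{[-T-1,T+1]}\to0$.

Let $I=[a,c]$ with $|I|\leq1$. For $t\in I$ we write
\begin{equation}\label{split}
v_k(t)=h_c(t)+\Gamma_c(t),\qquad h_c(t)=e^{i(t-c)\Delta}v_k(c),\qquad
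\Gamma_c(t)=i\int_t^ce^{i(t-s)\Delta}F(u_k)\,ds.
\end{equation}
By \eqref{two} or \eqref{twow}, $h_c(t)=i\int_c^\infty e^{i(t-s)\Delta}F(u_k)ds$.
The dispersive estimate and \eqref{L1} give
\begin{equation}\label{hc}
\|h_c(t)\|_{L^\infty}\lesssim(c-t)^{1-n/2}\leq(c-t)^{-1},\qquad\|h_c(t)\|_{L^2}\lesssim1.
\end{equation}
Next, $2<p_1(n+2)/2<\kappa=p_2(n+2)/2$. Interpolation between $L^2_{t,x}$ and $L^\kappa_{t,x}$ shows
that $\||u_k|^{p_1}\|_{L^{(n+2)/2}(I\times\R^n)}\lesssim|I|^\gamma$ for some $0<\gamma\leq1$.
By the Strichartz and Sobolev inequalities,
\begin{equation}\label{Gc}
\|\Gamma_c\|_I\lesssim\big(|I|^\gamma+\|u_k\|_I^{p_2}\big)\|\D u_k\|_{L^b(I\times\R^n)}.
\end{equation}

We claim that for each small $\eps>0$ there is $\eta>0$, with $\eta^\gamma\leq\eps$, such that
\begin{equation}\label{equi}
\|u_k\|_{[a,a+\eta]}\leq\eps\qquad\text{for all $|a|\leq T$ and all large $k$}.
\end{equation}
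Choose an integer $L>(E/\eps)^\kappa$ and a small $\eta_0>0$, and put $\eta_{l+1}=\eta_l^{2\kappa}$.
By \eqref{bdd}, there is $0\leq l<L$, depending on $a$ and $k$, such that
$$\|u_k\|_{[a+\eta_{l+1},a+\eta_l]}\leq\eps.$$
Use \eqref{split} with $c=a+\eta_l$. By \eqref{hc},
$$\|h_c\|_{[a,a+\eta_{l+1}]}\lesssim\eta_{l+1}^{1/\kappa}\eta_l^{-1}=\eta_l\leq\eta_0.$$
For $a\leq a'\leq a+\eta_{l+1}$, put $Y(a')=\|u_k\|_{[a',a+\eta_{l+1}]}$.
Then \eqref{Gc}, applied on $[a',c]$, and \eqref{unit} give
$$Y(a')\leq C\eta_0^\gamma+C(Y(a')+\eps)^{p_2}+o(1),$$
where $o(1)\to0$ as $k\to\infty$, uniformly in $a$ and $a'$.
Recall that $p_2\geq2$. If $\eps$ is small, $\eta_0$ is small in terms of $\eps$, and $k$ is large,
then $Y(a')\leq\eps$ implies $Y(a')\leq\eps/2$. Since $Y$ is continuous and vanishes at
$a+\eta_{l+1}$, we get $Y(a)\leq\eps$. This proves \eqref{equi} with $\eta=\eta_L$.

Now cover $[-T,T]$ by consecutive intervals $I_j=[a_j,a_j+\eta/2)$ with $|a_j|\leq T$, and put
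$c_j=a_j+\eta$. On $I_j$ define
$$A_k=h_{c_j},\qquad B_k=\Gamma_{c_j}+(u_k-v_k).$$
By \eqref{hc}, $|A_k|\lesssim\eta^{-1}$. By \eqref{Gc}, \eqref{equi}, \eqref{unit} and the inequality
$\kappa\geq b$,
$$\sum_j\|\Gamma_{c_j}\|_{I_j}^\kappa\lesssim\eps^\kappa\sum_j\|\D u_k\|_{L^b([a_j,c_j]\times\R^n)}^\kappa
\leq C_T\eps^\kappa.$$
Thus $\|B_k\|_{[-T,T]}\leq C_T'\eps$ for large $k$. Since $\eps$ was arbitrary, the lemma follows.

\end{document}
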